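\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\B}{\mathscr{B}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\UC}{C^*_u}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Alt}{Alt}

\title[A short proof of non-$K$-exactness]{A short proof of non-$K$-exactness
for uniform Roe C*-algebras of expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \v Spakula's theorem that certain expanders built from
groups with property ($\tau$) have non-$K$-exact uniform Roe C*-algebras. The
obstruction is detected by stable finiteness alone. A separate argument, using a
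random colouring, extends the theorem to all expanders.
\end{abstract}

\maketitle

\section{Introduction}

Approximation properties of the uniform Roe C*-algebra $\UC X$ reflect the
large-scale geometry of the space $X$. For nuclearity and exactness, the
correspondence is completely understood.

\begin{thm}[Skandalis--Tu--Yu \cite{sty} and Sako \cite{sako}]
For a uniformly discrete metric space $X$ of bounded geometry, these conditions
are equivalent:
\begin{itemize}
\item $X$ has property A,
\item $\UC X$ is nuclear,
\item $\UC X$ is exact.
\end{itemize}
\end{thm}

Expanders fail property A, so their uniform Roe C*-algebras are not exact. One
may ask whether this failure is visible in $K$-theory, that is, whether these
algebras also fail to be $K$-exact in the sense of Ulgen \cite{ulgen}.
\v Spakula showed that they do for the following class of expanders.

\begin{thm}[\v Spakula \cite{spakula}]\label{thm:main}
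Let $\LL$ be an infinite family of finite index normal subgroups of a finitely
generated group $\Gamma$, and let $X=\bigsqcup_{N\in\LL}\Gamma/N$. Suppose that
$\Gamma$ has property $\tau(\LL)$ and, moreover,
\begin{itemize}
\item[($\star$)] property $\tau(\LL')$ for the family
$\LL'=\{N\cap N'\mid N,N'\in\LL\}$.
\end{itemize}
Then $\UC X$ is not $K$-exact.
\end{thm}

Our purpose is to give a simpler proof. As in \cite{spakula}, we tensor $\UC X$
with a product of matrix algebras and consider a projection onto invariant
vectors. This projection is an array of blocks, with rows indexed by the pieces
of $X$ and columns indexed by the matrix algebras. The original proof detects
its $K_0$-class along the diagonal of the array, and has three further
ingredients:
\begin{itemize}
\item irreducible representations with dimensions tending to infinity, obtained
from a finiteness theorem for groups with property ($\tau$);
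\item a homomorphism to an algebra $\prod_nM_{k_n}/\bigoplus_nM_{k_n}$, built
from a direct limit following Higson (see \cite{hls});
\item a description of the $K_0$-group of that algebra.
\end{itemize}
We need none of these. We take all irreducible representations of the finite
quotients, whatever their dimensions, and look at one column at a time. A column
is a nonzero projection in a matrix algebra over $\UC X$, and its class is
nonzero because $\UC X$ is stably finite.

The group serves only to produce the projection. A random colouring can do this
instead, which gives a result that we have not found in the literature.

\begin{thm}\label{thm:all}
If $X$ is any expander, then $\UC X$ is not $K$-exact.
\end{thm}

\begin{cor}\label{cor:star}
Theorem \ref{thm:main} remains true without the hypothesis $(\star)$.
\end{cor}

The use of Kazhdan projections and finite-dimensional representations to defeat
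exactness goes back to Wassermann \cite{wassermann}; for $K$-theoretic versions
see Skandalis \cite{skandalis}, Ozawa \cite{ozawa} and Manuilov--Thomsen
\cite{mt}. Apart from \cite{spakula}, the closest work is Ozawa's proof that
$\prod_nM_n$ is not $K$-exact \cite[Theorem A.1]{ozawa}. He too tests a class
one coordinate at a time, using traces on finite-dimensional quotients where we
use stable finiteness. The latter is a standard consequence of quasidiagonality
(see \cite[Chapter 7]{bo}, and \cite{wei} for Roe algebras); we include a direct
proof.

The proof of Theorem \ref{thm:all} borrows two more ideas. The projection onto
pairs of points of equal colour appears in \cite[Appendix A]{ozawa}, for
explicit colourings of finite projective planes. Random signs, with a moment
estimate off the diagonal, were used by Hastings and Harrow \cite{hh} to make
quantum expanders from random permutations.

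Section \ref{sec:def} fixes the terminology. Section \ref{sec:thm} contains the
whole proof of Theorem \ref{thm:main}. Section \ref{sec:all}, which is not needed
for that proof, treats arbitrary expanders.

\section{Definitions}\label{sec:def}

\subsection{$K$-exactness}
Tensor products of C*-algebras are minimal throughout.

\begin{defn}
A C*-algebra $A$ is \emph{$K$-exact} if
\[
K_i(A\otimes J)\to K_i(A\otimes B)\to K_i(A\otimes(B/J)),\qquad i=0,1,
\]
is exact in the middle whenever $J$ is a closed ideal in a C*-algebra $B$.
\end{defn}

\subsection{Uniform Roe C*-algebras}
Let $X_1,X_2,\dots$ be finite connected graphs of uniformly bounded degree.
Their \emph{coarse disjoint union} $X=\bigsqcup_nX_n$ carries a metric which
extends the path metrics and satisfies $d(X_n,X\setminus X_n)\to\infty$. An
operator $a\in\B(\ell^2X)$ has \emph{finite propagation} if there is $R$ such
that $\langle a\delta_x,\delta_y\rangle=0$ whenever $d(x,y)>R$.

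\begin{defn}
The \emph{uniform Roe C*-algebra} $\UC X$ is the closure in $\B(\ell^2X)$ of the
operators of finite propagation.
\end{defn}

Note that $\UC X$ is unital and contains $\ell^\infty X$ and each
$\B(\ell^2X_n)$. A finite propagation operator preserves the finite-dimensional
space $\ell^2(X_1\cup\dots\cup X_n)$ for all large $n$.

\subsection{Expanders and property ($\tau$)}
We call $X$ an \emph{expander} if $|X_n|\to\infty$ and there is $\gamma>0$ such
that, for every $n$, the graph Laplacian of $X_n$ is at least $\gamma$ on the
orthogonal complement of the constants.

Let $\Gamma$ be a group with a finite symmetric generating set $S$, and let $\LL$
be an infinite family of finite index normal subgroups. The indices tend to
infinity, since $\Gamma$ has finitely many subgroups of each index. We view
$\Gamma/N$ as a graph with edges $\{x,sx\}$, $s\in S$.

\begin{defn}
The group $\Gamma$ has \emph{property $\tau(\LL)$} if there is $c>0$ such that
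\[
\sum_{s\in S}\|\xi-\rho(s)\xi\|^2\ge c\|\xi\|^2
\]
whenever $\rho$ is a unitary representation trivial on some $N\in\LL$, and $\xi$
is orthogonal to the $\rho$-invariant vectors.
\end{defn}

This is the usual quantitative way of saying that the trivial representation is
isolated among those factoring through the groups $\Gamma/N$; see
\cite[Section 4.3]{lubotzky}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Write $\LL=\{N_1,N_2,\dots\}$, $X_n=\Gamma/N_n$ and $A=\UC X$. Left translation
gives a unitary representation $\Lambda$ of $\Gamma$ on $\ell^2X$, with values
in $A$.

List without repetition, up to equivalence, the irreducible unitary
representations $(\pi_m,H_m)$ of $\Gamma$ that are trivial on some $N_n$. They
are finite-dimensional. The list is infinite, because the unbounded numbers
$|\Gamma/N_n|$ are all at most $\sum_m(\dim H_m)^2$. Put
\[
B=\prod_m\B(H_m),\qquad J=\bigoplus_m\B(H_m),\qquad
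U=\Lambda\otimes\bigoplus_m\pi_m .
\]
Let $e$ be the projection onto the $U$-invariant vectors. It is a direct sum of
projections $e_{nm}$ acting on the spaces $\ell^2X_n\otimes H_m$. The theorem
follows from three claims.

\begin{claim}\label{claim:array}
The projection $e$ lies in $A\otimes B$. For each $n$, only finitely many
$e_{nm}$ are nonzero. For each $m$, some $e_{nm}$ is nonzero.
\end{claim}

In other words, the rows of $e$ are finitely supported and its columns are
nonzero.

\begin{claim}\label{claim:rows}
The image of $e$ in $A\otimes(B/J)$ is zero.
\end{claim}

\begin{claim}\label{claim:columns}
The class $[e]\in K_0(A\otimes B)$ is not in the image of $K_0(A\otimes J)$.
\end{claim}

Claim \ref{claim:rows} comes from the rows, as in \cite{spakula}, and Claim
\ref{claim:columns} from the columns. Their proofs use only the conclusion of
Claim \ref{claim:array}, and are valid for any coarse disjoint union $X$ and any
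sequence of finite-dimensional spaces $H_m$.

\begin{proof}[Proof of Claim \ref{claim:array}]
If $\pi_m$ is trivial on $N_k$, then $N_n\cap N_k$ acts trivially on
$\ell^2X_n\otimes H_m$. So by $(\star)$, the element
\[
\sum_{s\in S}(1-U(s))^*(1-U(s))\in A\otimes B
\]
has spectrum in $\{0\}\cup[c,\infty)$ for some $c>0$. As $e$ is the projection
onto its kernel, $e\in A\otimes B$.

An invariant vector in $\ell^2X_n\otimes H_m$ is a function
$\xi\colon\Gamma/N_n\to H_m$ with $\xi(gx)=\pi_m(g)\xi(x)$. Evaluation at the
identity identifies these functions with the $N_n$-fixed vectors of $H_m$. Since
$N_n$ is normal and $\pi_m$ is irreducible, it follows that $e_{nm}\ne0$ exactly
when $\pi_m$ is trivial on $N_n$. For a given $n$ this holds for finitely many
$m$, because $\Gamma/N_n$ is finite. For a given $m$ it holds for some $n$, by
the choice of the list.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:rows}]
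Represent $B/J$ faithfully on a Hilbert space $K$, so that the image $\bar e$ of
$e$ is an operator on $\ell^2X\otimes K$. Let $P_n\in A$ be the projection onto
$\ell^2X_n$. The sum $(P_n\otimes1)e=\sum_me_{nm}$ is finite, so it lies in
$A\otimes J$. Hence $(P_n\otimes1)\bar e=0$ for every $n$, and $\bar e=0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:columns}]
Let $\varepsilon_m\colon A\otimes B\to A\otimes\B(H_m)$ be the $m$-th coordinate
map. By continuity of $K_0$, any class in $K_0(A\otimes J)$ comes from
$A\otimes\bigoplus_{m\le k}\B(H_m)$ for some $k$, so its image is killed by
$(\varepsilon_m)_*$ for all $m>k$. On the other hand, every $\varepsilon_m(e)$ is
a nonzero projection in a matrix algebra over $A$. It therefore suffices to show
that a projection $p\in M_r(A)$ with $[p]=0$ in $K_0(A)$ is zero.

If $[p]=0$, then for some $j$ there is $u\in M_{r+j}(A)$ with $u^*u=p\oplus1_j$
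and $uu^*=0\oplus1_j$. Thus $w=u+((1-p)\oplus0)$ is an isometry with
$ww^*=(1-p)\oplus1_j$. Choose $a\in M_{r+j}(A)$, with entries of finite
propagation, such that $\|w-a\|<\frac12$. Then $a$ is bounded below by
$\frac12$. For large $n$ it preserves the finite-dimensional space
$\ell^2(X_1\cup\dots\cup X_n)^{r+j}$, and so maps that space onto itself. Hence
$a$ is invertible, with $\|a^{-1}\|\le2$. It follows that $w$ is invertible, and
$p=0$.
\end{proof}

\section{Arbitrary expanders}\label{sec:all}

We now prove Theorem \ref{thm:all}. Let $X=\bigsqcup_nX_n$ be an expander with
degrees at most $d$ and spectral gap $\gamma$, and let $A=\UC X$. All we need is
a projection with the properties listed in Claim \ref{claim:array}.

Discard any loops. An edge meets fewer than $2d$ others, so the edges can be
divided greedily into $2d$ matchings. Let $\sigma_1,\dots,\sigma_{2d}$ be the
involutions of $X$ that exchange matched vertices, and let
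$\sigma_{2d+1},\dots,\sigma_{4d}$ be the identity. Viewed as operators, they
belong to $A$. With $\Delta$ the graph Laplacian, put
\[
M=\frac1{4d}\sum_{i=1}^{4d}\sigma_i=1-\frac{\Delta}{4d},\qquad
\mu=1-\frac{\gamma}{4d}.
\]
If $p_n$ is the projection onto the constants in $\ell^2X_n$, then
\begin{equation}\label{eq:gap}
0\le M\le\mu+(1-\mu)p_n\quad\text{on }\ell^2X_n.
\end{equation}

Choose a subsequence $Y_1,Y_2,\dots$ of the graphs $X_n$ whose sizes $v_k=|Y_k|$
satisfy
\begin{equation}\label{eq:sizes}
v_{k+1}\ge2v_k,\qquad\sum_k8v_k^2\,2^{-v_k/8}<1.
\end{equation}
Set $Y=\bigcup_kY_k$ and $H_k=\ell^2Y_k$, and form $B$ and $J$ from these spaces
as before. A colouring $f\colon Y\to\{0,1\}$ determines elements
\[
\chi=\sum_{b=0}^1 1_{f^{-1}(b)}\otimes1_{f^{-1}(b)},\qquad
T=\chi\Bigl(\frac1{4d}\sum_{i=1}^{4d}\sigma_i\otimes\sigma_i\Bigr)\chi
\]
of $A\otimes B\subset\B(\ell^2(X\times Y))$. Here $\chi$ projects onto the pairs
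in $Y\times Y$ of equal colour, and $0\le T\le1$.

The operator $T$ is a direct sum over the following subsets of $X\times Y$, each
invariant under all $\sigma_i\times\sigma_i$:
\begin{itemize}
\item $(X\setminus Y)\times Y$, where $T$ vanishes;
\item the diagonal of $Y_k\times Y_k$, where $T$ is a copy of $M|_{\ell^2Y_k}$;
\item the set $\Omega_k$ of pairs of distinct points of $Y_1\cup\dots\cup Y_k$
with at least one point in $Y_k$.
\end{itemize}
Write $T_k$ for the restriction of $T$ to $\ell^2\Omega_k$. Note that
$|\Omega_k|\le4v_k^2$.

\begin{claim}\label{claim:colour}
There is a colouring $f$ for which $\sup_k\|T_k\|<1$.
\end{claim}

Fix such an $f$. By \eqref{eq:gap} and the claim, $1$ is isolated in $\spec(T)$.
The corresponding spectral projection $e\in A\otimes B$ is the direct sum of the
rank one projections onto the vectors $\sum_{y\in Y_k}\delta_y\otimes\delta_y$.
It has at most one nonzero block in each row and exactly one in each column. So
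Claims \ref{claim:rows} and \ref{claim:columns} apply, and Theorem \ref{thm:all}
follows.

\begin{proof}[Proof of Claim \ref{claim:colour}]
Colour the points of $Y$ independently and uniformly at random. Put
$\theta=(1+\mu)/2<1$ and fix a positive integer $C$ with $\theta^C\le\frac18$.
Given $k$, write $v=v_k$ and $L=Cv$. Starting from $(x_0,y_0)\in\Omega_k$,
consider the walk
\[
(x_t,y_t)=(\sigma_{i_t}x_{t-1},\sigma_{i_t}y_{t-1}),\qquad 1\le t\le L,
\]
where the $i_t$ are uniform in $\{1,\dots,4d\}$ and independent of each other and
of $f$. Say that the walk \emph{survives} if $f(x_t)=f(y_t)$ for $0\le t\le L$.
For fixed $f$, the probability of survival is the sum of the entries in column
$(x_0,y_0)$ of the nonnegative matrix $T_k^L$. As $T_k$ is self-adjoint,
$\|T_k\|^L=\|T_k^L\|$, which is at most the sum of all entries. Averaging over
$f$ gives
\begin{equation}\label{eq:moment}
\mathbb{E}\,\|T_k\|^L\le\sum_{(x_0,y_0)\in\Omega_k}
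\mathbb{P}\bigl(\text{the walk from }(x_0,y_0)\text{ survives}\bigr).
\end{equation}
To bound a summand, we may assume by symmetry that $x_0\in Y_k$. Let
$R=\{x_0,\dots,x_L\}$.

First, $R$ is rarely small. This is the standard confinement estimate for
expander walks (see \cite[Section 3]{hlw}). If $V\subset Y_k$ and $|V|\le v/2$,
then \eqref{eq:gap} gives $\|1_VM1_V\|\le\theta$, so
\[
\mathbb{P}(R\subset V)=\langle(1_VM1_V)^L\delta_{x_0},1_V\rangle
\le\sqrt v\,\theta^L\le\sqrt v\,8^{-v}.
\]
There are at most $2^v$ such sets $V$. Hence
$\mathbb{P}(|R|\le v/2)\le\sqrt v\,4^{-v}\le2^{-v}$.

Second, a walk with $|R|>v/2$ rarely survives. Condition on such a walk, and
consider the graph formed by the edges $\{x_t,y_t\}$. It has more than $v/2$
vertices. Since $x_t\ne y_t$, each of its components has some size $r\ge2$, and
is monochromatic with probability $2^{1-r}\le2^{-r/2}$. Survival requires all
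components to be monochromatic. These events are independent, so survival has
conditional probability at most $2^{-v/4}$.

Each summand in \eqref{eq:moment} is thus at most $2\cdot2^{-v/4}$, and
$\mathbb{E}\,\|T_k\|^L\le8v^2\,2^{-v/4}$. By Markov's inequality,
\[
\mathbb{P}\bigl(\|T_k\|>2^{-1/(8C)}\bigr)
=\mathbb{P}\bigl(\|T_k\|^L>2^{-v/8}\bigr)\le8v^2\,2^{-v/8}.
\]
By \eqref{eq:sizes} these probabilities sum over $k$ to less than $1$. So some
colouring satisfies $\|T_k\|\le2^{-1/(8C)}$ for every $k$.
\end{proof}

Finally, property $\tau(\LL)$, applied to the regular representations of the
groups $\Gamma/N$, says that $\bigsqcup_{N\in\LL}\Gamma/N$ is an expander. This
gives Corollary \ref{cor:star}. Theorem \ref{thm:all} also applies directly to
any expanding family of Cayley graphs of the alternating groups $\Alt(n)$, such
as Kassabov's \cite{kassabov}, and so recovers \cite[Corollary 3]{spakula}.

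\end{document}
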